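# Polygon retrieval under the turning distance at the cost of vector retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan and Tenenbaum gave approximate near neighbor structures for $n$ polygons with $m$ vertices under the turning distances $D_1$ and $D_2$. They make at least $m$ copies of every data polygon and of every query. We reduce the problem, with distortion $1+\varepsilon$, to Euclidean search with $\tilde O(s)$ vectors per data polygon and $\tilde O(m/s)$ vectors per query, for any $1\le s\le m$. All the vectors of a polygon are computed in $\tilde O(m)$ total time.

For approximation $c$, this gives an index of size $\tilde O(n^{1+\rho}+m)$ with query time $\tilde O(mn^{\rho})$, for any $\rho>1/(2c^p-1)$. It also gives a near-linear-time approximation scheme for the distance itself. We show that the product of the numbers of starting points used on the two sides is nearly optimal, and that any canonical starting point loses a factor $\Omega((\log m)^{1/p})$.

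## 1. Introduction

### 1.1 The problem

Scale a polygon to perimeter 1 and traverse it counterclockwise. Its *turning function* $f:\mathbb R\to\mathbb R$ gives the cumulative tangent angle as a function of arc length. It is a right-continuous step function with $f(x+1)=f(x)+2\pi$. We identify the polygon with $f$ and call the discontinuities *vertices*. An $m$-gon has at most $m$ vertices per period, and the jump $\theta_v$ at a vertex $v$ satisfies $|\theta_v|\le\pi$.

For a starting point $u$, put
$$f_u(x)=f(x+u)-\int_0^1 f(y+u)\,dy\qquad(0\le x<1).$$
Then $f_{u+1}=f_u$ and $|f_u|\le\pi m$. For $p\in\{1,2\}$, the turning distance of Arkin et al. [4] is
$$D_p(f,g)=\min_{u,v,\alpha\in\mathbb R}\|f_u+\alpha-g_v\|_{L_p[0,1)}.$$

In the *$(r,cr)$-near neighbor problem* we preprocess $n$ $m$-gons. Given a query $m$-gon within distance $r$ of one of them, we must return, with probability at least $2/3$, the index of one within distance $cr$. Since $D_p\le 2\pi m$, we assume $r\le2\pi m$.

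We use a real RAM with the elementary functions and uniform random reals. The floor function is applied only to numbers of magnitude polynomial in the parameters. Running times are expected times. The notation $\tilde O$ hides factors polynomial in $\log(nm(1+1/r))$ and, where there is an accuracy parameter $\varepsilon$, in $c/\varepsilon$.

### 1.2 Previous results

To my knowledge, the best published structures are those of Kaplan and Tenenbaum [7], shown in the first three rows below. Their bounds omit the cost of evaluating hashes and distances. Recent work on shape retrieval, such as [12], uses other distances.

The exponents of $n$ in [7] can be lowered by routine means. Keep one copy of each polygon per vertex, discretize $\alpha$, sketch each copy separately, and apply the Euclidean structures of Andoni and Razenshteyn [3] or Andoni, Laarhoven, Razenshteyn and Waingarten [2]. I have not seen this combination in print, but I treat it as the benchmark to beat.

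The table suppresses logarithms, and $\eta>0$ is an arbitrarily small constant.

| Structure | Space | Query time | $\rho$ |
|---|---|---|---|
| [7], $D_1$ | $(nm^2)^{1+\rho}$ | $m^{2+2\rho}n^\rho$ | $\approx1/c$ |
| [7], $D_1$, $c>2$ | $(nm)^{1+\rho}$ | $m^{1+\rho}n^\rho$ | $\approx2/c$ |
| [7], $D_2$ | $(nm)^{1+\rho}+nm^4/r^2$ | $m^{4+\rho}n^\rho/r^2$ | $1/(2\sqrt c-1)$ |
| Benchmark | $(nm)^{1+\rho}$ | $m^2+m^{1+\rho}n^\rho$ | $1/(2c^p-1)+\eta$ |
| **Theorem 1, $s=1$** | $n^{1+\rho}+m$ | $mn^\rho$ | $1/(2c^p-1)+\eta$ |
| **Theorem 1, $s=m$** | $(nm)^{1+\rho}$ | $m+m^\rho n^\rho$ | $1/(2c^p-1)+\eta$ |

For a single pair of polygons, the best algorithm I know of examines all $m^2$ vertex alignments. It computes $D_2$ in $O(m^2\log m)$ time [4].

### 1.3 New results

**Theorem 1 (retrieval).** Fix $p\in\{1,2\}$, $c>1$, $\eta>0$, and $\rho_q,\rho_u\ge0$ with
$$c^p\sqrt{\rho_q}+(c^p-1)\sqrt{\rho_u}\ \ge\ \sqrt{2c^p-1}.\tag{1}$$
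For every $r>0$ and $s\in[1,m]$, the $(r,cr)$-near neighbor problem under $D_p$ has a structure with

- space $\tilde O\big((ns)^{1+\rho_u+\eta}+m\big)$,
- query time $\tilde O\big(m+\frac ms(ns)^{\rho_q+\eta}\big)$,
- preprocessing time $\tilde O\big(nm+(ns)^{1+\rho_u+\eta}\big)$.

These bounds include all costs. The data polygons are not accessed after preprocessing.

The table uses $\rho_q=\rho_u=1/(2c^p-1)$. With $s=m$, queries are $m$ times faster than the benchmark in the same space. With $s=1$, the leading space term shrinks by a factor $m^{1+\rho}$, and queries are also faster. Up to the suppressed factors, the $s=1$ bounds are no larger than those of [3] for ordinary vectors in $\mathbb R^m$.

**Theorem 2 (two polygons).** Let $p\in\{1,2\}$ and $\varepsilon,\Delta\in(0,1)$. In time $m\cdot\mathrm{poly}(1/\varepsilon,\log(m/\Delta))$ one can compute $\widehat D$ such that, with probability at least $2/3$,
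$$D_p(f,g)\le\widehat D\le(1+\varepsilon)\max\{D_p(f,g),\Delta\}.$$

Both results rest on a way of choosing starting points. An *$(s,t,c)$-alignment scheme at radius $r$* is a pair of random maps $S,T$, possibly sharing randomness. They assign to each $m$-gon at most $s$ and at most $t$ starting points, respectively. Whenever $D_p(f,g)\le r$, with probability at least $1/2$ there must be $x\in S(f)$ and $v\in T(g)$ with $\min_\alpha\|f_x+\alpha-g_v\|_p\le cr$. Taking all vertices, as in [7], gives an $(m,m,1)$-scheme.

**Theorem 3 (alignment).**

(a) Let $0<\varepsilon\le1$, $1\le s\le m$ and $J=\lceil\log_2(20m^3/(\varepsilon r^p))\rceil$. There is an
$$\big(O(\varepsilon^{-2}Js),\ O(\varepsilon^{-2}(J+m/s)),\ 1+\varepsilon\big)\text{-scheme}$$
at radius $r$. It succeeds with probability at least $0.99$, and each map takes $\tilde O(m)$ time.

(b) For every $m$ divisible by 4 and every $c\ge1$, there is a radius $r\ge m^{-2}$ at which every $(s,t,c)$-scheme has $st=\Omega(m^{1/c^p})$. The implied constant is absolute, and the bound holds even for convex equilateral polygons.

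So at approximation $1+\varepsilon$, the product $\tilde O(m)$ in (a) cannot be reduced below $\Omega(m^{1-2\varepsilon})$.

Kaplan and Tenenbaum ask for a horizontal analogue of their mean reduction, which normalizes the rotation at the cost of a factor 2. The direct analogue is a canonical starting point, that is, $s=t=1$. By (b), this forces $c=\Omega((\log m)^{1/p})$.

Section 5 also shows that the exponents of $n$ in Theorem 1 cannot be improved without improving near neighbor search in Hamming space. I do not claim that the dependence on $m$ is optimal among all data structures.

**Sources of ideas.** Subtracting the mean and aligning vertices come from [4, 7]. For strings, sketches of square-root size under cyclic shifts were given in [5, 6], and our subsampling of vertices resembles the birthday argument of [6]. In our setting the shifts are real numbers and there is no common grid. Section 3 uses random signs as in the Alon–Matias–Szegedy sketch, the standard device of subsampling modulo a random prime, multiscale sampling in the spirit of [1], and random Fourier features [11]. The lower bound follows the hypercontractive method used for hashing in [2], and is related to the nonembeddability of the cyclic shift metric [8].

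## 2. Choosing starting points: proof of Theorem 3(a)

The idea is to consider the finest scale at which a misalignment becomes noticeable. At that scale, $f$ and $g$ must vary in the same places. A point sampled according to the local variance of $f$ is then likely to be close enough to a vertex of $g$.

### 2.1 Local variance

There is a map $\iota$ from $\mathbb R$ to a real Hilbert space $H$ with $\|\iota(a)-\iota(b)\|^2=|a-b|^p$. For $p=2$ take the identity. For $p=1$ take $\iota(a)=\mathbf 1_{(-\infty,a]}-\mathbf 1_{(-\infty,0]}\in L_2(\mathbb R)$.

For a bounded interval $I$, let $F_I,G_I\in L_2(I;H)$ be $\iota\circ f$ and $\iota\circ g$ minus their respective averages over $I$. Expanding squares gives
$$\operatorname{var}_I(f):=\|F_I\|^2=\frac1{2|I|}\iint_{I\times I}|f(x)-f(y)|^p\,dx\,dy,$$
$$2\langle F_I,G_I\rangle=\frac1{|I|}\iint_{I\times I}|f(x)-g(y)|^p\,dx\,dy-\int_I|f-g|^p.\tag{2}$$
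Also $\|F_I-G_I\|^2\le\int_I|f-g|^p$.

Since $\operatorname{var}_I(f)=\min_{z\in H}\int_I\|\iota\circ f-z\|^2$, the variance is monotone under inclusion of intervals. It is invariant under integer translations of $I$, and it vanishes unless $I$ contains a vertex.

### 2.2 The scheme

At *level* $j\in\{0,\dots,J\}$, put $h=2^{-j}$. The *windows* of this level are $[\ell h,(\ell+2)h)$ for $0\le\ell<2^j$. To *draw* a window for $f$ means to choose one with probability proportional to $\operatorname{var}_W(f)$.

One round consists of the following independent choices.

- **For $S(f)$.** At each level, draw a Poisson number of windows for $f$, with mean $s$. For each drawn window $W$, add a uniform point of the concentric interval $3W$ of three times the length.
- **For $T(g)$.** At each level, draw a Poisson number of windows for $g$, with mean 1, and add the leftmost vertex of each. Also add each vertex of $g$ independently with probability $1/s$.

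Run $C\varepsilon^{-2}$ rounds, where $C$ is a large absolute constant. Finally, add 30 uniform points of $[0,1)$ to $S(f)$ and one arbitrary vertex to $T(g)$. All points are taken modulo 1.

The expected sizes are $O(\varepsilon^{-2}Js)$ and $O(\varepsilon^{-2}(J+m/s))$. Truncating each set at 1000 times its bound costs at most $0.002$ in success probability.

The variance of a window containing $k$ vertices is computed in $O(k\log(k+1))$ time by sorting the values and taking prefix sums. At each level the windows cover the circle twice. Hence the total time is $\tilde O(m)$.

### 2.3 Analysis

Let $R=r^p$ and suppose $D_p(f,g)\le r$. Translate $g$, together with its vertices and windows, and add a constant to it, so that
$$\Phi(t)=\int_0^1|f(x+t)-g(x)|^p\,dx$$
satisfies $\Phi(0)=D_p(f,g)^p\le R$. Then $\Phi(t)\ge\Phi(0)$ for all $t$.

Call $(x,v)$ *aligned* if $\min_\alpha\|f_x+\alpha-g_v\|_p\le(1+\varepsilon)r$. This depends only on $x$ and $v$ modulo 1. It holds whenever $x-v$ lies in
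$$\mathcal G=\{t:\Phi(t)\le\Phi(0)+\varepsilon R\}.$$

**Step 1: the critical level.** Let $\xi_j$ be the difference of two independent uniform points of $[0,2^{-j}]$, and put $\Gamma_j=\mathbb E\Phi(\xi_j)-\Phi(0)$.

For uniform $\zeta\in[0,2^{-j})$, let $\mathcal P_j^\zeta$ partition $[\zeta,\zeta+1)$ into $2^j$ equal intervals. The left endpoint of a random member is uniform on $[0,1)$, so (2) gives
$$\Gamma_j=2\,\mathbb E_\zeta\sum_{I\in\mathcal P_j^\zeta}\langle F_I,G_I\rangle.\tag{3}$$
At most $m$ terms are nonzero, and each is at most $2^{-j}(\pi m)^2/2$. Therefore $\Gamma_j\le\varepsilon R/2$ for all $j\ge J$.

If $\Gamma_{j+1}\le\varepsilon R/2$, Markov's inequality gives $\Pr[\xi_{j+1}\in\mathcal G]\ge1/2$. With $h=2^{-j}$, the density of $\xi_{j+1}$ is at most $2/h$, so
$$|\mathcal G\cap[-h/2,h/2]|\ge h/4.\tag{4}$$

Suppose first that $\Gamma_j\le\varepsilon R/2$ for every $j\ge0$. Then (4) holds with $h=1$. Each of the 30 uniform points is aligned with the arbitrary vertex with probability at least $1/4$, and we are done.

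Otherwise, fix the largest $j$ with $\Gamma_j>\varepsilon R/2$ and put $h=2^{-j}$. Then $j\le J$, and (4) holds.

**Step 2: the total variance at this level is $O(R)$.** Let $\omega(t)=\int_0^1|f(x+t)-f(x)|^p\,dx$. The triangle inequality gives
$$\omega(8t)\le64\,\omega(t),\qquad \omega(t)\le2\Phi(t)+2\Phi(0).$$
Thus $\mathbb E\,\omega(\xi_{j+1})\le5R$. The windows cover the circle twice, and $\xi_{j+1}$ has density at least $1/h$ on $[0,h/4]$. Summing over the windows of level $j$,
$$\sum_W\operatorname{var}_W(f)\le\frac1h\int_0^{2h}\omega\le\frac{512}h\int_0^{h/4}\omega\le2560R.\tag{5}$$
The same argument applies to $g$.

**Step 3: the shared variance is $\Omega(\varepsilon^2R)$.** By (3), some partition $\mathcal P=\mathcal P_j^\zeta$ has $\sum_I\langle F_I,G_I\rangle>\varepsilon R/4$. Put
$$\mu_I=\min\{\operatorname{var}_I(f),\operatorname{var}_I(g)\},\qquad M=\sum_{I\in\mathcal P}\mu_I.$$
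We have $\langle F_I,G_I\rangle\le\mu_I+\sqrt{\mu_I}\,\|F_I-G_I\|$ and $\sum_I\|F_I-G_I\|^2\le R$. Cauchy–Schwarz gives $\varepsilon R/4<M+\sqrt{MR}$, and hence
$$M\ge\varepsilon^2R/64.\tag{6}$$

**Step 4: the two samples meet.** For $I\in\mathcal P$ with $\mu_I>0$, let $W(I)$ and $W'(I)$ be the level-$j$ windows of $f$ and of $g$ whose first halves contain the left endpoint of $I$. Translate the windows by integers where needed. Both contain $I$, and both assignments are injective modulo 1.

Let $v(I)$ be the leftmost vertex of $g$ in $W'(I)$. It is within distance $h$ of $I$, so $[v(I)-h/2,\,v(I)+h/2]\subseteq3W(I)$. By (4), a uniform point of $3W(I)$ is aligned with $v(I)$ with probability at least $1/24$.

For each vertex $v$ of $g$ modulo 1, set
$$w_v=\frac1{24\cdot2560R}\sum_{I:\,v(I)\equiv v}\mu_I.$$
By (5) and (6), $w_v\le1$ and $\sum_vw_v=\Omega(\varepsilon^2)$. Within one round, define two events.

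- $A_v$: some level-$j$ draw for $f$ selects a window $W(I)$ with $v(I)\equiv v$ and produces a point aligned with $v$.
- $B_v$: the vertex $v$ is added to $T(g)$ by a level-$j$ draw or by its own coin.

By Poisson splitting, all these events are mutually independent. Monotonicity of the variance and (5) give
$$\Pr[A_v]\ge1-e^{-sw_v},\qquad\Pr[B_v]\ge1-e^{-w_v-1/s}.$$
Therefore
$$\Pr[A_v\cap B_v]\ge\tfrac14\min(1,sw_v)\min(1,w_v+1/s)\ge w_v/4.$$
A round fails to produce an aligned pair with probability at most $\exp(-\sum_vw_v/4)=\exp(-\Omega(\varepsilon^2))$. For large $C$, all rounds fail with probability below $0.001$. ∎

## 3. Sketching many starting points at once

Writing down $m$ copies of a polygon already takes $m^2$ time. We sketch them without writing them down.

From now on, $\varepsilon$ is below a sufficiently small absolute constant. Call a function *admissible* if it equals $f_u+\alpha$ for an $m$-gon $f$, where $\alpha=0$ if $p=2$ and $|\alpha|\le2r$ if $p=1$.

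**Lemma 4.** There is a random map $Z$ from admissible functions to $\mathbb C$, which can be sampled and stored in $\tilde O(m)$ time and space, with the following properties. For admissible $a,b$, write $X=|Z(a)-Z(b)|^2$.

1. If $\|a-b\|_p\le(1+2\varepsilon)r$, then $\mathbb EX\le1+O(\varepsilon)$.
2. If $\|a-b\|_p>cr$, then $\mathbb EX\ge(1-O(\varepsilon))c^p$.
3. $\mathbb EX^2\le Q\max(1,\mathbb EX)^2$, where $Q=\tilde O(1)$.
4. Given $f$ and any $t$ admissible pairs $(u,\alpha)$, all values $Z(f_u+\alpha)$ can be computed in $\tilde O(m+t)$ time.

In the proof, write $\phi=a-b$.

### 3.1 The case $p=2$

Let $\hat\phi(k)=\int_0^1\phi(x)e^{-2\pi\mathrm ikx}dx$. For $k\ne0$, integration by parts gives
$$\widehat{f_u}(k)=\frac{e^{2\pi\mathrm iku}P_k-2\pi}{2\pi\mathrm ik},\qquad P_k=\sum_{v\in[0,1)}\theta_ve^{-2\pi\mathrm ikv}.\tag{7}$$
Hence $|\hat\phi(k)|\le m/k$ for $k\ge1$. Let $N$ be the least power of two with $N\ge\max\{2,4m^2/(\varepsilon r^2)\}$. Since $\phi$ is real and has mean zero, Parseval's identity yields
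$$\|\phi\|_2^2-\varepsilon r^2\le2\sum_{1\le k<N}|\hat\phi(k)|^2\le\|\phi\|_2^2.\tag{8}$$

The function $\phi$ has at most $2m+1$ constant pieces. On a piece $I$ we have $|\int_Ie^{-2\pi\mathrm ikx}dx|\le\min(|I|,1/k)\le\sqrt{|I|/k}$. Cauchy–Schwarz, together with the trivial bound, gives
$$|\hat\phi(k)|^2\le\min\Big(1,\frac{2m+1}k\Big)\|\phi\|_2^2.\tag{9}$$

**The map.** Independently for $K=1,2,4,\dots,N/2$, choose a uniform prime $q_K\in[B,2B]$, where $B=\max(2,\lceil K/m\rceil)$. Let $\Omega_K$ consist of the integers of $[K,2K)$ in a uniformly random residue class modulo $q_K$. Then $|\Omega_K|\le m$. With independent uniform signs $\sigma_k$, define
$$Z(a)=\frac1r\sum_K\sqrt{2q_K}\sum_{k\in\Omega_K}\sigma_k\,\hat a(k).$$

**Moments.** Put $Y_K=q_K\sum_{k\in\Omega_K}|\hat\phi(k)|^2$. Then $\mathbb EY_K=\sum_{K\le k<2K}|\hat\phi(k)|^2$ and $\mathbb EX=2r^{-2}\sum_K\mathbb EY_K$. So (8) proves properties 1 and 2. Next,
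$$\mathbb EY_K^2=\sum_{K\le k,k'<2K}|\hat\phi(k)|^2|\hat\phi(k')|^2\;\mathbb E\big[q_K\mathbf 1\{q_K\mid k-k'\}\big].$$

For $k=k'$, (9) gives $q_K|\hat\phi(k)|^2=O(\|\phi\|_2^2)$. For $k\ne k'$, at most $\log N/\log B$ of the $\Omega(B/\log B)$ available primes divide $k-k'$, so the last expectation is $O(\log N)$. Thus $\mathbb EY_K^2\le O(\log N)\|\phi\|_2^2\,\mathbb EY_K$.

Using $\mathbb E|\sum\sigma_kz_k|^4\le3(\sum|z_k|^2)^2$ and the independence of the $Y_K$, we get
$$\mathbb EX^2\le12r^{-4}\,\mathbb E\Big(\sum_KY_K\Big)^2\le O(\log N)\frac{\|\phi\|_2^4}{r^4}\le O(\log N)(\mathbb EX+\varepsilon)^2.$$
This is property 3.

**Evaluation.** Write $\Omega_K=\{k_0+q_K\ell:0\le\ell<|\Omega_K|\}$. The numbers $P_{k_0+q_K\ell}$ are the first Taylor coefficients in $z$ of
$$\sum_{v\in[0,1)}\frac{\theta_ve^{-2\pi\mathrm ik_0v}}{1-e^{-2\pi\mathrm iq_Kv}z}.$$
Adding the fractions along a balanced binary tree and dividing power series takes $O(m\log^2m)$ operations, using FFT multiplication.

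By (7), the contribution of $\Omega_K$ to $Z(f_u)$ is a constant plus $e^{2\pi\mathrm ik_0u}$ times a known polynomial of degree less than $m$ in $e^{2\pi\mathrm iq_Ku}$. Standard fast multipoint evaluation handles $t$ values of $u$ in $O((m+t)\log^2m)$ operations. There are $\log_2N$ values of $K$, so property 4 follows. ∎

### 3.2 The case $p=1$

We use Riemann sums with oscillating weights. Extend functions on $[0,1)$ by zero. Let $\beta\in[0,1)$ and $\xi,\xi'\in[0,2\pi)$ be independent and uniform. For $h>0$, put
$$x_k=(k+\beta)h,\qquad L_h(\phi)=h\sum_{k\ge0}\phi(x_k)\cos(k\xi+\xi').$$
The weights $\cos(k\xi+\xi')$ are pairwise orthogonal and have second moment $1/2$.

Let $\psi(z)=1-\cos z$. For a random quantity $Y\ge0$ depending on $h$, write
$$\mathcal I[Y]=\int_0^\infty\mathbb EY\,\frac{dh}h.$$

**Lemma 5.** If $\phi$ is a step function with $\|\phi\|_1\le\varepsilon^5$, then $\mathcal I[\psi(L_h(\phi))]=(1\pm O(\varepsilon))\|\phi\|_1$.

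*Proof.* Put $A=\|\phi\|_1$ and $z_k=h\phi(x_k)\cos(k\xi+\xi')$. We repeatedly use $\mathbb E_\beta\sum_kF(x_k)=h^{-1}\int_0^\infty F$. Since $\int_0^\infty\psi(hy)h^{-2}dh=\pi|y|/2$ and $\mathbb E|\cos\xi'|=2/\pi$,
$$\mathcal I\Big[\sum_k\psi(z_k)\Big]=A.\tag{10}$$

Let $\tau=\varepsilon^2$. Call $k$ *heavy* if $h|\phi(x_k)|>\tau$, and *light* otherwise. Split $L_h(\phi)=L'+L''$ into its heavy and light terms. Heaviness does not depend on $\xi$ or $\xi'$, so orthogonality gives
$$\mathcal I[(L'')^2]=\mathcal I\Big[\sum_{k\text{ light}}z_k^2\Big]=\frac12\int_0^1\phi(x)^2\int_0^{\tau/|\phi(x)|}dh\,dx=\frac{\tau A}2.\tag{11}$$

Let $N$ be the number of heavy indices. Counting pairs by their index difference $\ell$,
$$\mathcal I[N(N-1)]=2\sum_{\ell\ge1}\int_0^1\!\!\int_0^\infty\mathbf 1\big\{h\min(|\phi(x)|,|\phi(x+\ell h)|)>\tau\big\}\frac{dh}{h^2}\,dx.$$
Substitute $y=x+\ell h$, so that $dh/h^2=\ell\,dy/(y-x)^2$. The condition becomes $\ell<T$, where $T=(y-x)\min(|\phi(x)|,|\phi(y)|)/\tau$. Since $\sum_{1\le\ell<T}\ell\le T^2$,
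$$\mathcal I[N(N-1)]\le\frac2{\tau^2}\iint_{x<y}|\phi(x)||\phi(y)|\,dx\,dy=\frac{A^2}{\tau^2}\le\varepsilon A.\tag{12}$$

If $N\le1$, then $\psi(L')=\sum_{k\text{ heavy}}\psi(z_k)$. Otherwise both quantities lie in $[0,2N]$. Using $\psi(z)\le z^2/2$, we obtain
$$\Big|\psi(L')-\sum_k\psi(z_k)\Big|\le2N(N-1)+\frac12\sum_{k\text{ light}}z_k^2.$$
By (10)–(12), $\mathcal I[\psi(L')]=(1\pm O(\varepsilon))A$.

Finally, $\sqrt{\psi(z)}=\sqrt2\,|\sin(z/2)|$ is 1-Lipschitz. Minkowski's inequality and (11) give
$$\Big|\mathcal I[\psi(L_h(\phi))]^{1/2}-\mathcal I[\psi(L')]^{1/2}\Big|\le\varepsilon\sqrt A.$$
This proves the lemma. ∎

**The map.** Differences of admissible functions are bounded by $U=10\pi m$. Set
$$\delta=\frac{\varepsilon^6}c,\qquad h_0=\frac{\varepsilon\delta r^2}{U^2},\qquad h_1=\frac2{\varepsilon\delta},$$
$$j^*=\lceil\log_{1/\varepsilon}(U/r)\rceil,\qquad\lambda_j=\frac{\delta\varepsilon^j}r,\qquad\Lambda=(j^*+1)\ln\frac{h_1}{h_0}.$$
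Choose $j$ uniformly in $\{0,\dots,j^*\}$ and $\ln h$ uniformly in $[\ln h_0,\ln h_1]$. Define
$$Z(a)=\sqrt{\Lambda/(2\delta)}\;\exp\big(\mathrm i\lambda_jL_h(a)\big).$$

**Moments.** Since $L_h$ is linear, $X=(\Lambda/\delta)\,\psi(L_h(\lambda_j\phi))\le2\Lambda/\delta$. This gives property 3. Moreover,
$$\mathbb EX=\frac1\delta\sum_{j=0}^{j^*}\int_{h_0}^{h_1}\mathbb E\,\psi(L_h(\lambda_j\phi))\,\frac{dh}h.\tag{13}$$

If $\|\phi\|_1\le(1+2\varepsilon)r$, then Lemma 5 applies to every $\lambda_j\phi$. Hence $\mathbb EX\le(1+O(\varepsilon))\sum_j\varepsilon^j=1+O(\varepsilon)$, which is property 1.

If $\|\phi\|_1>cr$, take the largest $j$ with $\varepsilon^j\|\phi\|_1>cr$. Then $0\le j\le j^*$ and $c\delta<\|\lambda_j\phi\|_1\le\varepsilon^5$. By Lemma 5, the $j$-th integral in (13), extended to $(0,\infty)$, is at least $(1-O(\varepsilon))c\delta$. The two omitted ranges contribute little:

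- Orthogonality gives $\mathbb E\,\psi(L_h(\lambda_j\phi))\le h(U/r)^2$. So the range $h<h_0$ contributes at most $\varepsilon\delta$.
- For $h>1$, a sample point lands in $[0,1)$ with probability $1/h$. So the range $h>h_1$ contributes at most $2/h_1=\varepsilon\delta$.

This proves property 2.

**Evaluation.** Let $a=f_u+\alpha$ with $u\in[0,1)$. Then
$$a(x)=a(0)+\sum_{u<v\le u+x}\theta_v,\qquad a(0)=f(u)-\int_0^1f-2\pi u+\alpha.$$
Put $z=e^{\mathrm i\xi}$, which almost surely differs from 1. Put $K=\lceil1/h-\beta\rceil$ and $k_v=\lceil(v-u)/h-\beta\rceil$. Summing geometric series gives
$$L_h(a)=h\operatorname{Re}\left[\frac{e^{\mathrm i\xi'}}{1-z}\Big(a(0)(1-z^K)+\sum_{u<v<u+1}\theta_v(z^{k_v}-z^K)\Big)\right].$$

Everything here except $\sum\theta_vz^{k_v}$ is available by binary search and prefix sums. Let $y=u/h+\beta$, and let $\operatorname{fr}$ denote the fractional part. Then
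$$k_v=\lfloor v/h\rfloor-\lfloor y\rfloor+\mathbf 1\{\operatorname{fr}(v/h)>\operatorname{fr}(y)\}.$$

For each of the at most $2m$ vertices $v\in[0,2)$, store the point $(v,\operatorname{fr}(v/h))$ with weight $\theta_vz^{\lfloor v/h\rfloor}$ in a two-dimensional range tree. This tree does not depend on $u$. The required sum is obtained from two rectangle-sum queries, each taking $O(\log^2m)$ time. This proves property 4 and completes the proof of Lemma 4. ∎

## 4. Proofs of Theorems 1 and 2

### 4.1 The reduction to Euclidean space

Let $\mathcal A=\{0\}$ if $p=2$. If $p=1$, let $\mathcal A$ be the set of multiples of $\varepsilon r$ in $[-2r,2r]$. Using Theorem 3(a), represent

- a data polygon $f$ by the $\tilde O(s)$ functions $f_x+\alpha$ with $x\in S(f)$ and $\alpha\in\mathcal A$;
- a query $g$ by the $\tilde O(m/s)$ functions $g_v$ with $v\in T(g)$.

Any representative of $f$ is at distance at least $D_p(f,g)$ from any representative of $g$.

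Conversely, suppose $(x,v)$ is aligned. Both $f_x$ and $g_v$ have mean zero. So the best $\alpha$ is 0 when $p=2$, and it satisfies $|\alpha|\le(1+\varepsilon)r$ when $p=1$. Hence, if $D_p(f,g)\le r$, then with probability at least $0.99$ some pair of representatives is within distance $(1+2\varepsilon)r$.

Condition on the representatives. Take $d$ independent copies of the map in Lemma 4, and send each representative $a$ to
$$d^{-1/2}(Z_1(a),\dots,Z_d(a))\in\mathbb C^d=\mathbb R^{2d}.$$
The squared distance between two images is an average $\bar X$ of $d$ independent copies of $X$.

For one fixed pair within distance $(1+2\varepsilon)r$, Chebyshev's inequality gives $\bar X\le1+O(\varepsilon)$ except with probability $O(Q/(d\varepsilon^2))$.

For a pair at distance more than $cr$, use the lower-tail bound for nonnegative variables [9]:
$$\Pr[\bar X\le(1-\varepsilon)\mathbb EX]\le\exp\Big(-\frac{d\varepsilon^2(\mathbb EX)^2}{2\,\mathbb EX^2}\Big)\le\exp\big(-\Omega(d\varepsilon^2/Q)\big).$$

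There are $\tilde O(nm)$ pairs of data and query representatives, so $d=\tilde O(1)$ suffices for a union bound. Thus there is an absolute constant $C_0$ such that, for any fixed data set and query, the following both hold with probability at least $0.9$.

- **(Near)** If some data polygon is within distance $r$ of the query, then some data vector and query vector are within distance $r_1=1+C_0\varepsilon$.
- **(Far)** If a data polygon is farther than $cr$ from the query, then all its vectors are farther than $r_2=(1-C_0\varepsilon)c^{p/2}$ from all query vectors.

By property 4 of Lemma 4, all vectors of one polygon are computed in $\tilde O(m)$ time. The maps $Z_1,\dots,Z_d$ take $\tilde O(m)$ space.

### 4.2 Proof of Theorem 1

We use the main upper bound of [2], stated in its Section 1.5.

> Let $\kappa>1$, and let $\rho_q,\rho_u\ge0$ satisfy $\kappa^2\sqrt{\rho_q}+(\kappa^2-1)\sqrt{\rho_u}\ge\sqrt{2\kappa^2-1}$. Then Euclidean $\kappa$-approximate near neighbor search on $N$ points of $\mathbb R^d$ has a structure with space $N^{1+\rho_u+o(1)}+O(dN)$, query time $N^{\rho_q+o(1)}+dN^{o(1)}$, and preprocessing time $dN^{1+\rho_u+o(1)}$.

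By repetition, we may assume its success probability is at least $0.9$.

The pair $(\rho_q+\eta/2,\rho_u+\eta/2)$ satisfies (1) strictly. As $\varepsilon\to0$, we have $(r_2/r_1)^2\to c^p$. So for a small enough constant $\varepsilon$, this pair satisfies the hypothesis above with $\kappa=r_2/r_1>1$.

Build this Euclidean structure, with radius $r_1$, on the $N=\tilde O(ns)$ data vectors. Given a query polygon, compute its vectors and search with each one. Abort any search that exceeds a sufficiently large constant multiple of the time bound. If a returned vector is within $r_2$ of the query vector, which is checked in $O(d)$ time, output the index of its polygon.

Under (Far), every output is correct. Under (Near), one of the searches has a neighbor within $r_1$, and it succeeds without being aborted with probability at least $0.8$. The total success probability is at least $0.9\cdot0.8>2/3$. Substituting $N=\tilde O(ns)$, $d=\tilde O(1)$ and $\tilde O(m/s)$ searches gives the stated bounds. ∎

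### 4.3 Proof of Theorem 2

Apply the reduction with $n=s=1$, $c=1+\varepsilon/3$, and accuracy a small constant multiple of $\varepsilon$, so that $r_1<r_2$. Comparing all $\tilde O(m)$ pairs of vectors distinguishes $D_p\le r$ from $D_p>cr$ with probability at least $0.9$, in $\tilde O(m)$ time.

Run this test for $r=\Delta,\Delta c,\Delta c^2,\dots$, accepting automatically once $r\ge2\pi m$. There are $O(\varepsilon^{-1}\log(m/\Delta))$ radii. By majority voting, all tests are correct with probability at least $2/3$.

Output $\widehat D=cr$ for the smallest accepted $r$. Then $D_p\le\widehat D\le c^2\max(D_p,\Delta)$, and $c^2\le1+\varepsilon$. ∎

**Remark.** Taking $s=\sqrt m$ instead summarizes each polygon by $\tilde O(\sqrt m)$ real numbers. With shared randomness, two summaries suffice to distinguish $D_p\le r$ from $D_p>(1+\varepsilon)r$. This extends the square-root bound for strings [5, 6] to polygons with arbitrary edge lengths.

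## 5. Lower bounds

### 5.1 A family of convex polygons

Let $m=4k$. Let $\Sigma$ be the set of sequences $\sigma:\mathbb Z\to\{\pm1\}$ with $\sigma_{\ell+k}=-\sigma_\ell$. Identify $\Sigma$ with $\{\pm1\}^k$, and let $d_H$ be the normalized Hamming distance. The shift $(\sigma^{+q})_\ell=\sigma_{\ell+q}$ is an isometry of $\Sigma$ that depends only on $q$ modulo $2k$. Define
$$f^\sigma(x)=\frac{2\pi\lfloor mx\rfloor+\sigma_{\lfloor mx\rfloor}}m.$$
All jumps lie in $(0,\pi)$. Also $f^\sigma(x+\frac12)=f^\sigma(x)+\pi$, so opposite edges cancel and the curve closes. Thus $f^\sigma$ is a convex equilateral $m$-gon.

**Lemma 6.** If $m(x-v)=q+y$ with $q\in\mathbb Z$ and $0\le y<1$, then
$$\min_\alpha\|f^\sigma_x+\alpha-f^{\sigma'}_v\|_p^p\ \ge\ (2/m)^p\big[(1-y)\,d_H(\sigma^{+q},\sigma')+y\,d_H(\sigma^{+(q+1)},\sigma')\big].$$
Equality holds if $y=0$.

*Proof.* Write the difference as $b+w$, where $w$ collects the terms involving $\sigma$ and $\sigma'$. Translation by $1/4$ preserves $b$ and negates $w$. Hence $\|b+w\|_p=\|b-w\|_p$, and the triangle inequality gives $\|b+w\|_p\ge\|w\|_p$. The right side of the claim is $\|w\|_p^p$. If $y=0$, then $b$ is constant and can be cancelled by $\alpha$. ∎

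We also need a concentration fact. Let $\sigma$ be uniform in $\Sigma$. Obtain $\sigma'$ by flipping each of the $k$ coordinates independently with probability $\nu\le1/2$. Put $\gamma=k^{-1/3}$.

For $q\not\equiv0\pmod{2k}$, we have $\mathbb E\,d_H(\sigma^{+q},\sigma')\ge1/2$. Changing one pair $(\sigma_\ell,\sigma'_\ell)$ changes this distance by at most $2/k$. McDiarmid's inequality and a union bound show that, with probability at least $1-2k\,e^{-k^{1/3}/2}$,
$$d_H(\sigma,\sigma')\le\nu+\gamma\quad\text{and}\quad d_H(\sigma^{+q},\sigma')\ge\tfrac12-\gamma\ \text{ for all }q\not\equiv0\pmod{2k}.\tag{14}$$

### 5.2 Proof of Theorem 3(b)

Set $\nu=1/(2c^p)-3\gamma$. If $\nu<0$ or $k$ is bounded, then $m^{1/c^p}=O(1)$ and the claim is trivial. Otherwise define $r$ by $r^p=(2/m)^p(\nu+\gamma)$. Then $r\ge m^{-2}$ and $(cr)^p<(2/m)^p(\frac12-\gamma)$.

Draw $\sigma,\sigma'$ as above, and draw an independent uniform $q_0\in\mathbb Z_{2k}$. Let $f=f^\sigma$, and let $g$ be the polygon of the shifted sequence $(\sigma')^{+q_0}$.

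Under (14), Lemma 6 gives $D_p(f,g)\le r$. It also shows that any pair $(x,v)$ achieving distance at most $cr$ satisfies
$$q_0\in\lfloor mx\rfloor-\lfloor mv\rfloor+\{-1,0,1\}\pmod{2k}.$$

Define subsets of $\mathbb Z_{2k}$ by
$$S'(f)=\{\lfloor mx\rfloor:x\in S(f)\},\qquad T'(g)=\{\lfloor mv\rfloor:v\in T(g)\}+\{-1,0,1\}.$$
For large $k$, we then have $q_0\in S'(f)-T'(g)$ with probability at least $1/4$. Fix the coins of the scheme so that this remains true.

For uniform $\sigma$, let $a_i=\Pr[i\in S'(f^\sigma)]$ and $b_j=\Pr[j\in T'(f^\sigma)]$. Then $\sum_ia_i\le s$ and $\sum_jb_j\le3t$.

The two-function hypercontractivity theorem [10] states that, for $A,B\subseteq\{\pm1\}^k$,
$$\Pr[\sigma\in A,\ \sigma'\in B]\le\big(\Pr[\sigma\in A]\Pr[\sigma'\in B]\big)^{\chi},\qquad\chi=\frac1{2-2\nu}\le1.$$
Apply it for each pair $(i,j)$, conditionally on $q_0=i-j$. Shifts preserve the uniform measure, so by concavity
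$$\frac14\le\frac1{2k}\sum_{i,j}(a_ib_j)^\chi\le2k\Big(\frac{3st}{4k^2}\Big)^{\chi}.$$
Therefore
$$3st\ge\frac{(2k)^{2\nu}}{16}=\frac{(2k)^{1/c^p-6\gamma}}{16}.$$
Since $(2k)^{6\gamma}=O(1)$, this gives $st=\Omega(m^{1/c^p})$. ∎

### 5.3 The exponents of $n$

**Proposition 7.** For all sufficiently large $b$ and $m=40b$, there are convex $m$-gons $P_x$, indexed by $x\in\{\pm1\}^b$, with
$$D_p(P_x,P_y)^p=(2/m)^p\,\frac{|\{i:x_i\ne y_i\}|}{10b}.$$

*Proof.* Let $k=10b$. By (14) with $\nu=0$, some $\sigma\in\Sigma$ is at distance at least $0.3$ from all its nontrivial shifts. Obtain $\sigma(x)$ by overwriting the first $b$ coordinates of $\sigma$ with $x$, and let $P_x=f^{\sigma(x)}$.

Every nontrivial shift of $\sigma(x)$ is at distance at least $0.3-0.2=0.1$ from $\sigma(y)$, whereas $d_H(\sigma(x),\sigma(y))\le0.1$. Now apply Lemma 6. ∎

Consequently, a $c$-approximate structure for $D_p$ with overhead $\mathrm{poly}(m,1/r)$ gives a $c^p$-approximate Hamming structure with overhead $\mathrm{poly}(b)$ and the same exponents of $n$. For Hamming space, (1) is the best known trade-off, and [2] proves it optimal in the list-of-points model. Improving the exponents in Theorem 1, even for convex polygons, would improve Hamming near neighbor search itself.
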